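\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\title{Compression of relatively hyperbolic groups\\ in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{bthm}{Theorem}
\newtheorem{bcor}[bthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $G$ be a non-elementary relatively hyperbolic group and let $E$ be any Banach space. We show that $G$ embeds into $E$ with a prescribed compression function if and only if its peripheral subgroups and the free group of rank two do. In particular, Hume's formula for the $\ell^p$ compression exponent of $G$ holds with any infinite-dimensional Banach space in place of $\ell^p$. The construction also proves a conjecture of Nairne: $G$ embeds quasi-isometrically into a finite product of binary trees if and only if its peripheral subgroups do.
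\end{abstract}

\section{Introduction and statement of results}

Group theorists study embeddings into Banach spaces largely because of their applications to the Novikov and coarse Baum--Connes conjectures \cite{Yu00,KY06}. The quality of an embedding is measured by its compression. Given a metric space $X$ and a Banach space $E$, let $\cC_E(X)$ be the set of non-decreasing functions $\rho:[0,\infty)\to[0,\infty)$ for which there are a Lipschitz map $\phi:X\to E$ and a constant $C\geq1$ with
\[
 \norm{\phi(x)-\phi(y)}\geq C^{-1}\rho\big(d(x,y)/C\big)-C\qquad\text{for all }x,y\in X.
\]
For finitely generated groups this set is a quasi-isometry invariant. It contains an unbounded function exactly when the group embeds coarsely into $E$, and it contains the identity function exactly when the group embeds quasi-isometrically. It also determines the compression exponent of Guentner and Kaminker \cite{GK04},
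\[
 \alpha^*_E(X)=\sup\{\alpha\in[0,1] : (r\mapsto r^\alpha)\in\cC_E(X)\}.
\]

Throughout, $G$ is a finitely generated group which is hyperbolic relative to finitely generated subgroups $H_1,\dots,H_n$. We call it \emph{non-elementary} if it is not virtually cyclic and every $H_j$ is a proper subgroup. Hume \cite{Hu15} proved that $\alpha^*_{\ell^p}(G)=\min_j\alpha^*_{\ell^p}(H_j)$ for $p>1$. We determine the whole set $\cC_E(G)$, for every $E$, in terms of the peripheral subgroups and the free group $F_2$.

\begin{bthm}[cf.\ Theorem \ref{general} and Corollary \ref{groups}]\label{main}
If $G$ is non-elementary, then for every Banach space $E$,
\[
 \cC_E(G)=\cC_E(F_2)\cap\cC_E(H_1)\cap\dots\cap\cC_E(H_n).
\]
\end{bthm}

Nothing is assumed about $E$, and the functions need not be concave or otherwise regular. When $E$ is infinite-dimensional the term $\cC_E(F_2)$ only affects functions which are close to linear, and we obtain the following.

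\begin{bcor}\label{conseq}
Let $E$ be an infinite-dimensional Banach space.
\begin{enumerate}
\item If $\sum_{r\geq1}\rho(r)^2/r^3<\infty$, then $\rho\in\cC_E(G)$ if and only if $\rho\in\cC_E(H_j)$ for all $j$.
\item $\alpha_E^*(G)=\min_j\alpha_E^*(H_j)$, and $G$ embeds coarsely into $E$ if and only if every $H_j$ does.
\item If $G$ is non-elementary, then it has a bi-Lipschitz embedding into $E$ if and only if every $H_j$ has one and $E$ is not superreflexive.
\end{enumerate}
\end{bcor}

Coarse embeddability into Hilbert space passes from the $H_j$ to $G$ by a theorem of Dadarlat and Guentner \cite{DG07}, and Dreesen \cite{Dr11} bounded the Hilbert compression of free products. The closest results to ours are Hume's. After \cite{Hu15}, he used work of Bestvina--Bromberg--Fujiwara \cite{BBF15} and Mackay--Sisto \cite{MS13} to embed $G$ into the product of a tree-graded space and finitely many trees of infinite valence \cite{Hu17}. This extended his formula to $p=1$ and settled the case of quasi-isometric embeddings into $\ell^1$. For hyperbolic groups, Tessera \cite{Te11} found the sharp condition on $\rho$ in Hilbert space, and Corollary \ref{conseq}(c) is due to Ostrovskii \cite{Ost14}, building on \cite{Bo86,Ba07,BDS07}.

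Both of Hume's constructions give each peripheral coset its own copy of the target. Applied to a general $E$, they lead to an $\ell^p$-sum of infinitely many copies of $E$. This costs nothing when $E=\ell^p$, but a Banach space need not contain even its own square \cite{GM93}. We have to put all the cosets and all the trees into a single copy of $E$, and prevent them from cancelling. Moreover, the hypothesis provides only an embedding of a tree of bounded valence. Dealing with this last point yields a second theorem.

\begin{bthm}\label{trees}
$G$ embeds quasi-isometrically into a finite product of copies of $H_1*\dots*H_n*F_2$. It embeds quasi-isometrically into a finite product of binary trees if and only if every $H_j$ does.
\end{bthm}

The second statement was conjectured by Nairne \cite[Question 1.3]{Na24}, who proved it for virtually abelian $H_j$. The hyperbolic case is the theorem of Buyalo, Dranishnikov and Schroeder \cite{BDS07}, and the version for trees of arbitrary valence is in \cite{MS13}. Those papers give good bounds on the number of factors, which we do not attempt.

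\medskip\noindent{\bf Outline:}
Section \ref{prelim} contains two tools. The first shows that coordinates in $\ell^2$ may be used freely. The second is a local lemma for events which depend on an unbounded past. Section \ref{rh} isolates the geometry we need. In Section \ref{coords} we describe each point by finitely many chains of pieces, with a position in each piece. The chains of two points agree for a while and then end in two \emph{tails}.

The embedding is built in Section \ref{embed}. As in \cite{Hu15}, one part of it sums the embeddings of the pieces and another replaces each piece by a ray to obtain a tree, but here both parts are added in the same space. If the tails are short, a single piece accounts for a definite proportion of the distance. The tails might cancel its contribution, but we show that they are then detected \emph{linearly} by a Lipschitz map to $\ell^2$. If the tails are long, we use the freedom in mapping them into the binary tree to avoid all cancellations at once. Theorem \ref{trees} is proved in Section \ref{binary}.

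\section{Preliminaries}\label{prelim}

{\bf Notation:} Graphs are connected and are identified with their vertex sets, with the path metric. $N_r(Y)$ is the closed $r$-neighbourhood of $Y$. For a finite alphabet $\Sigma$, we regard the set $\Sigma^*$ of finite words as a rooted tree, so that $\{0,1\}^*$ is the binary tree. If $|\Sigma|\leq 2^\kappa$, coding letters by blocks of $\kappa$ bits gives a $\kappa$-Lipschitz map $\Sigma^*\to\{0,1\}^*$ which does not decrease distances.

\medskip
The first lemma combines two known theorems in a standard way.

\begin{lem}\label{absorb}
Let $X$ be a locally finite graph and let $E$ be infinite-dimensional. Then $\cC_{E\oplus\ell^2}(X)=\cC_E(X)$. If this set contains the identity function, then $X$ has a bi-Lipschitz embedding into $E$.
\end{lem}

\begin{proof}
Let $E_1\subset E$ be finite-dimensional. Choose finitely many functionals of norm one which norm $E_1$ up to a factor $2$, and let $E_2$ be their common kernel. Then $\norm{u+v}\geq\frac13\max\{\norm u,\norm v\}$ for $u\in E_1$ and $v\in E_2$. By Dvoretzky's theorem, $E_2$ contains $2$-isomorphic copies of all Euclidean spaces. So the finite subsets of $E\oplus\ell^2$ embed into $E$ with uniformly bounded distortion.

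Bounded functions lie in both sets. Suppose that $\Phi:X\to E\oplus\ell^2$ realises an unbounded $\rho$. Append to $\Phi(x)$ the unit vector $\mathbf 1_{\{x\}}\in\ell^2(X)$. The new map is Lipschitz, distinct points have images at distance at least $1$, and bounded subsets of the image are finite. By Ostrovskii's theorem \cite[Theorem 1.2]{Ost12}, a uniformly discrete space with finite balls has a bi-Lipschitz embedding into $E$ as soon as its finite subsets embed with uniformly bounded distortion. Applying this to the image proves both statements.
\end{proof}

We shall label trees at random, as in Schulman's tree codes \cite{Sc96}, and apply the Lov\'asz local lemma, which Krauthgamer and Lee \cite{KL07} also used to construct embeddings. Our bad events will depend on all labels back to the root, so the usual statement does not apply. The remedy is to choose each label independently for every possible value of its past. Pegden's use of the local lemma to find strategies in games \cite{Pe11} is similar in spirit.

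Let $\Omega$ be a countable set with a height function $\Omega\to\N$. Suppose each $s\in\Omega$ has a \emph{past} $P(s)$, a finite set of elements of smaller height. Let $\Sigma$ be an alphabet with $M$ letters. A \emph{constraint} $Q$ consists of finite sets $\emptyset\neq W_Q\subset\Omega_Q\subset\Omega$ and a set of \emph{bad} labellings in $\Sigma^{\Omega_Q}$.

\begin{lem}\label{LLL}
Suppose we are given countably many constraints $Q$, and numbers $k_Q$ and $p_Q$, such that
\begin{enumerate}
\item for each $s\in W_Q$ we have $P(s)\subset\Omega_Q$ and $|\Omega_Q\setminus(W_Q\cup P(s))|\leq k_Q$;
\item among the extensions to $\Omega_Q$ of any labelling of $\Omega_Q\setminus W_Q$, the proportion of bad ones is at most $p_Q$;
\item for each $s\in\Omega$, $\ \sum_{Q:\,s\in W_Q}2^{|W_Q|}M^{k_Q}p_Q\leq\frac12$.
\end{enumerate}
Then there is $\xi\in\Sigma^\Omega$ such that no restriction $\xi|_{\Omega_Q}$ is bad.
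\end{lem}

\begin{proof}
For $s\in\Omega$ and $y\in\Sigma^{P(s)}$ let $\zeta_{s,y}$ be independent uniform elements of $\Sigma$. They define a labelling by recursion on height: $\xi(s)=\zeta_{s,\xi|P(s)}$. For a bad $z\in\Sigma^{\Omega_Q}$, let $B=B_{Q,z}$ be the event that
\[
 \zeta_{s,z|P(s)}=z(s)\qquad\text{for all }s\in W_Q.
\]
It occurs whenever $\xi|_{\Omega_Q}=z$, so it suffices to avoid all these events. The event $B$ involves $|W_Q|$ variables and has probability $M^{-|W_Q|}$. Put $x_B=(2/M)^{|W_Q|}$.

Fix a variable $\zeta_{s,y}$ and a constraint with $s\in W_Q$. By (a) and (b), at most $M^{k_Q}p_QM^{|W_Q|}$ bad labellings $z$ satisfy $z|_{P(s)}=y$. By (c), the sum of $x_B$ over all events involving $\zeta_{s,y}$ is therefore at most $\frac12$. Hence
\[
 x_B\prod_{B'}(1-x_{B'})\geq x_B\,2^{-|W_Q|}=\mathbb P(B),
\]
where $B'$ runs over the events sharing a variable with $B$. This is the hypothesis of the local lemma \cite[Lemma 5.1.1]{AS}, so any finitely many of the events can be avoided. By compactness they all can.
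\end{proof}

\section{Relatively hyperbolic spaces}\label{rh}

Let $X$ be a graph with degrees at most $\Delta$, and let $\{A_i\}_{i\in I}$ be a family of non-empty subsets, called \emph{pieces}. Choose closest point projections $\pi_i:X\to A_i$ and put $d_i(x,y)=d(\pi_ix,\pi_iy)$.

Suppose that each geodesic $\gamma$ has a distinguished set $\Tr(\gamma)$ of \emph{transient} vertices, which includes its endpoints. If $\gamma$ runs from $x$ to $y$, a \emph{gap} of $\gamma$ is a pair $(u,u')$ of consecutive transient vertices, in this order. The gap \emph{belongs to} $i$ if $d(u,\pi_ix)\leq\delta$ and $d(u',\pi_iy)\leq\delta$, where $\delta$ is the constant in the next definition.

\begin{defn}\label{keydef}
Let $\delta\geq1$ be an integer. With these data, $X$ is \emph{$\delta$-relatively hyperbolic} if the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item Every singleton is a piece, each vertex lies in at most $\delta$ pieces, and $d_i(x,y)\leq d(x,y)+\delta$ for all $i,x,y$.
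\item Each transient vertex of one side of a geodesic triangle is within $\delta$ of a transient vertex of one of the other sides.
\item On any geodesic from $x$ to $y$, every gap of length at least $\delta$ belongs to some $i$. If $d_i(x,y)\geq\delta$, then some gap belongs to $i$.
\item For all $x,y,z$, at most one $i$ has $\min\{d_i(x,y),d_i(y,z),d_i(x,z)\}\geq\delta$.
\end{enumerate}
\end{defn}

These are familiar properties of asymptotically tree-graded spaces. Cayley graphs of $G$ are asymptotically tree-graded with respect to the left cosets of the $H_j$ \cite[Appendix]{DS05}.

\begin{prop}\label{atg}
Let $X$ be a graph of bounded degree which is asymptotically tree-graded with respect to a collection $\mathcal P$ of sets of vertices. For suitable $L$ and $\delta$ it is $\delta$-relatively hyperbolic, the pieces being the singletons and the members of $\mathcal P$ of diameter at least $L$.
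\end{prop}

\begin{proof}
We use the following facts, in which all bounds are uniform over distinct $P,P'\in\mathcal P$.
\begin{enumerate}[label=(F\arabic*)]
\item For each $r$ there is $r'$ such that geodesics with endpoints in $N_r(P)$ lie in $N_{r'}(P)$, and $\diam(N_r(P)\cap N_r(P'))\leq r'$ \cite[Section 4]{DS05}.
\item There is $C$ with these properties \cite[Sections 1 and 2]{Si13}. Closest points in $P$ are unique up to distance $C$. We have $d_P(x,y)\leq d(x,y)+C$ and $\diam\pi_P(P')\leq C$. If $d_P(x,y)\geq C$, then every geodesic from $x$ to $y$ passes within $C$ of $\pi_Px$ and of $\pi_Py$. For $r\geq C$, the distance from $\pi_Px$ to the first point of $N_r(P)$ on a geodesic starting at $x$ is bounded in terms of $r$.
\item There is $\mu$ with these properties (\cite[Proposition 4.6]{Si12}; see also \cite[Section 8]{Hr10}). For each $r$, every sufficiently long geodesic with endpoints in $N_r(P)$ meets $N_\mu(P)$. For a geodesic $\gamma$, let $\gamma_P$ be the convex hull in $\gamma$ of $\gamma\cap N_\mu(P)$. Call a point \emph{$R$-deep} if it lies in some $\gamma_P$ at distance more than $R$ from both ends. Then for each large $R$, the points which are not $R$-deep satisfy (R2) with some constant.
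\end{enumerate}
By (F1), distinct segments $\gamma_P$ have bounded overlap. Fix a large $R$ exceeding this bound. The components of the set of $R$-deep points are then obtained by removing length $R$ from both ends of the segments $\gamma_P$. Let $\Tr(\gamma)$ consist of the vertices of $\gamma$ within distance $1$ of a point which is not $R$-deep. Then (R2) holds for large $\delta$.

Let $\gamma$ run from $x$ to $y$, let $\gamma_P\neq\emptyset$, and put $r=\max\{C,\mu\}$. By (F1) and (F3), the part of $\gamma$ between its first point in $N_r(P)$ and its first point in $N_\mu(P)$ has bounded length. So by (F2), $\gamma_P$ starts near $\pi_Px$, and likewise it ends near $\pi_Py$. If $d_P(x,y)$ is large, then $\gamma_P\neq\emptyset$ by (F2) and (F3). This gives (R3), for any $L$, once $\delta$ is large.

If $v\in P$ and $\diam P\geq L$, then some geodesic of length $\lfloor L/2\rfloor$ starting at $v$ stays uniformly close to $P$. For large $L$ this geodesic determines $P$, by (F1). So $v$ lies in boundedly many pieces, and (R1) follows.

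Finally, suppose that $\pi_Pz$ is not within $C$ of $\pi_P(P')$. Then a geodesic from $z$ to $\pi_{P'}z$ contains a point of $N_C(P)$, and $\pi_{P'}z$ is a closest point of $P'$ to that point too. Hence $\pi_{P'}z$ is within $3C$ of $\pi_{P'}(P)$. So among any three points there are two with $d_P\leq3C$ or two with $d_{P'}\leq7C$. This gives (R4).
\end{proof}

From now on $X$ is $\delta$-relatively hyperbolic. Fix a basepoint $e$, call $|x|=d(e,x)$ the \emph{height} of $x$, and fix a geodesic $\gamma_x$ from $e$ to each $x$. The \emph{shadows} of a vertex $v$ are
\[
 S_r(v)=\{x\in X: d(v,\Tr(\gamma_x))\leq r\},\qquad S(v)=S_{10\delta}(v).
\]
The triangle inequality gives
\begin{align}
 d(v,x)&\leq|x|-|v|+20\delta&&\text{if }x\in S(v),\label{near}\\
 d(v,v')&\leq\big||v|-|v'|\big|+40\delta&&\text{if }S(v)\cap S(v')\neq\emptyset.\label{aligned}
\end{align}
An index $i\in I$ has \emph{root} $e_i=\pi_ie$ and \emph{height} $h_i=|e_i|$.

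\begin{lem}\label{stable}
Let $r\leq7\delta$ and $x\in S_r(v)$. Then $y\in S_{r+3\delta}(v)$ in each of the following cases:
\begin{enumerate}
\item $d(x,y)\leq1$;
\item some geodesic from $x$ to $y$ stays at height at least $|v|+40\delta$;
\item $x,y\in S(v')$ for some $v'$ with $|v'|\geq|v|+40\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $u\in\Tr(\gamma_x)$ within $r$ of $v$, so that $|u|\leq|v|+7\delta$. We are done if $u$ is within $\delta$ of $\Tr(\gamma_y)$. Otherwise, by (R2), it is within $\delta$ of a transient vertex of every geodesic from $x$ to $y$. In case (a) it is then within $\delta+1$ of $y\in\Tr(\gamma_y)$. In case (b) we have a contradiction.

In case (c), take $q\in\gamma_x$ and $q'\in\gamma_y$ within $10\delta$ of $v'$. Join $x$ to $q$ along $\gamma_x$, then $q$ to $q'$ by a geodesic, then $q'$ to $y$ along $\gamma_y$. Two more applications of (R2) put $u$ within $3\delta$ of this path. But the path stays at height at least $|v'|-20\delta\geq|v|+20\delta$, a contradiction.
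\end{proof}

\begin{lem}\label{proj}
If $|v|\geq h_i+40\delta$ and $x\in S(v)$, then $d_i(v,x)\leq15\delta$.
\end{lem}

\begin{proof}
Take $q\in\Tr(\gamma_x)$ within $10\delta$ of $v$. By (R1) it suffices to show that $d_i(q,x)\leq4\delta$, so suppose $d_i(q,x)\geq\delta$. By (R3), the part of $\gamma_x$ from $q$ to $x$ contains vertices $a,a'$, in this order, within $\delta$ of $\pi_iq$ and $\pi_ix$ respectively. Then $|\pi_ix|\geq|q|-\delta\geq h_i+29\delta$. So $d_i(e,x)\geq\delta$, and some gap $(u,u')$ of $\gamma_x$ belongs to $i$. Since $|u|\leq h_i+\delta<|q|$ and $q$ is transient, $|q|\geq|u'|\geq|a'|-2\delta$. Thus $d(a,a')\leq2\delta$ and $d_i(q,x)\leq4\delta$.
\end{proof}

\section{Tree-graded coordinates}\label{coords}

By (R1) and bounded degree, we can colour $I$ with $N=N(\delta,\Delta)$ colours so that distinct indices of the same colour have roots at distance at least $80\delta$. By \eqref{aligned}, for such indices $i\neq j$,
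\begin{equation}\label{spaced}
 S(e_i)\cap S(e_j)\neq\emptyset\quad\Longrightarrow\quad|h_i-h_j|\geq40\delta.
\end{equation}
Write $i\prec j$ if $i$ and $j$ have the same colour and $h_i<h_j$. We adjust the shadows of each colour so that they are nested or disjoint, by absorbing small sets into large ones. This is the usual way to turn coloured covers into trees \cite{LS05,BDS07}.

\begin{lem}\label{nest}
There are sets $U_i,V_i\subset X$ and maps $\tau_i:X\to A_i$ such that
\begin{enumerate}
\item $S_\delta(e_i)\subset U_i\subset S_{4\delta}(e_i)\subset S_{7\delta}(e_i)\subset V_i\subset S(e_i)$;
\item $\tau_ix=e_i$ for $x\notin U_i$, and $d(\tau_ix,\pi_ix)\leq15\delta$ for all $x$;
\item if $i\prec j$, then $\mathbf 1_{U_i}$ and $\tau_i$ are constant on $V_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find sets satisfying (a) and the following property.
\begin{enumerate}[label=$(*)$]
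\item If $i\prec j$ and $V_j$ meets $U_i$ (respectively $V_i$), then $V_j$ is contained in $U_i$ (respectively $V_i$).
\end{enumerate}
Consider only the indices of height at most $m$, and use downward induction on height. For $Y\subset X$, let $Y^i$ be the union of $Y$ and all those $V_j$, $j\succ i$, which meet $Y$. Put $U_i=S_\delta(e_i)^i$ and $V_i=S_{7\delta}(e_i)^i$. Then (a) follows from \eqref{spaced} and Lemma \ref{stable}(c). By \eqref{spaced} and induction, any two of the sets $V_j$, $j\succ i$, are nested or disjoint. So each of them is contained in $Y^i$ or disjoint from it, which gives $(*)$. The sets so defined increase with $m$, and their unions over $m$ satisfy (a) and $(*)$ for all indices.

Put $\tau_ix=e_i$ for $x\notin U_i$. Here $x\notin S_\delta(e_i)$, so $d_i(e,x)<\delta$ by (R3). If $x\in U_i$ lies in some $V_j$ with $j\succ i$, take the lowest such $j$ and put $\tau_ix=\pi_ie_j$. This is within $15\delta$ of $\pi_ix$ by \eqref{spaced} and Lemma \ref{proj}. For all other $x$ put $\tau_ix=\pi_ix$. By $(*)$, all points of a set $V_j\subset U_i$ select the same lowest index, so (c) holds.
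\end{proof}

Let $I_x=\{i:x\in U_i\}$, a finite set. Define \emph{weights} and pseudo-metrics by
\[
 w_i(x)=\mathbf 1_{U_i}(x)+d(e_i,\tau_ix),\qquad
 D_i(x,y)=|\mathbf 1_{U_i}(x)-\mathbf 1_{U_i}(y)|+d(\tau_ix,\tau_iy).
\]
The vector $w(x)=(w_i(x))_i$ has support $I_x$. We have $|w_i(x)-w_i(y)|\leq D_i(x,y)\leq w_i(x)+w_i(y)$, and
\begin{equation}\label{compare}
 |w_i(x)-d_i(e,x)|\leq16\delta,\qquad|D_i(x,y)-d_i(x,y)|\leq31\delta.
\end{equation}

By \eqref{spaced}, the indices of colour $c$ in $I_x$ are totally ordered by $\prec$. We call them the \emph{$c$-chain} of $x$. Together with the positions $\tau_ix$, this chain describes a point in a tree of pieces. Lemma \ref{nest}(c) has the following consequence, which we use throughout.
\begin{quote}
The indices common to the $c$-chains of $x$ and $y$ form an initial segment of both, and $D_i(x,y)=0$ for all of them except possibly the last.
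\end{quote}
The rest of each chain is its \emph{tail}. We put
\[
 t(x,y)=\sum_{i\in I_x\setminus I_y}w_i(x)=\sum_{i\in I_x\setminus I_y}D_i(x,y),\qquad
 \lambda(x,y)=\norm{w(x)-w(y)}_\infty.
\]

\begin{lem}\label{past}
Let $x\in Y\subset X$ and let $h$ be an integer. Suppose that either $Y=S(v)$ with $|v|\geq h+40\delta$, or $Y=\{x,y\}$ and some geodesic from $x$ to $y$ stays at height at least $h+40\delta$. Then each chain of $x$ contains at most one index $i$ with $h_i\leq h$ such that $w_i$ is not constant on $Y$.
\end{lem}

\begin{proof}
Let $j$ be the last index of the chain with $h_j\leq h$. Then $x\in S_{4\delta}(e_j)$, so $Y\subset V_j$ by Lemma \ref{stable}. Now apply Lemma \ref{nest}(c).
\end{proof}

\begin{lem}\label{distance}
There is $K=K(\delta,\Delta)\geq1$ such that, for all $x,y\in X$,
\begin{enumerate}
\item $K^{-1}d(x,y)-K\leq\sum_iD_i(x,y)\leq Kd(x,y)$;
\item $|x|-|v|\leq K\sum_{h_i\geq|v|-\delta}w_i(x)$ for every $v\in\Tr(\gamma_x)$;
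\item $\sum_{h_i\geq h}w_i(x)\leq K(|x|-h+1)$ for every integer $h\leq|x|$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For the upper bound we may assume that $x$ and $y$ are adjacent. By Lemma \ref{stable}(a), $x,y\in V_j$ for all $j\in I_x\cup I_y$. So $D_j(x,y)$ vanishes except for the highest such $j$ of each colour, and there it is at most $1+32\delta$.

For the lower bound let $\gamma$ be a geodesic from $x$ to $y$. If $v\in\Tr(\gamma)$, then by (R2) the index of $\{v\}$ lies in $I_x\cup I_y$. If it lies in both sets, then \eqref{near} shows that $d(v,x)-d(v,y)$ is within $20\delta$ of $|x|-|y|$. This holds for at most $20\delta+1$ vertices of $\gamma$. Hence $|\Tr(\gamma)|\leq\sum_iD_i(x,y)+20\delta+1$. A gap of length $l\geq66\delta$ belongs to some $i$, and then $D_i(x,y)\geq l-33\delta\geq l/2$. Two such gaps cannot belong to the same $i$. Therefore $d(x,y)\leq66\delta|\Tr(\gamma)|+2\sum_iD_i(x,y)$.

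(b) Consider the gaps $(u,u')$ of $\gamma_x$ between $v$ and $x$. Charge a gap of length less than $66\delta$ to the singleton $\{u\}$, which has weight $1$. A gap of length $l\geq66\delta$ belongs to an index $i$ with $h_i\geq|v|-\delta$ and $w_i(x)\geq l/2$, and again these indices are distinct.

(c) Let $x'\in\gamma_x$ have height $\max\{0,h-11\delta\}$. Then $\sum_{h_i\geq h}w_i(x')$ is zero if $h\geq11\delta$. Otherwise it is at most $\norm{w(e)}_1$, which is bounded in terms of $\delta$ and $\Delta$. Apply the upper bound in (a) to $x$ and $x'$, and enlarge $K$.
\end{proof}

\section{Embeddings into a single Banach space}\label{embed}

We can now state the general form of the result.

\begin{thm}[cf.\ Theorem \ref{main}]\label{general}
Let $X$ be $\delta$-relatively hyperbolic, let $E$ be a Banach space and let $\rho:[0,\infty)\to[0,\infty)$ be non-decreasing. Suppose there are $1$-Lipschitz maps $\phi:\{0,1\}^*\to E$ and $\psi_i:A_i\to E$, $i\in I$, each of which sends points at distance $r$ to points at distance at least $\rho(r)$. Then there is $\Phi:X\to E\oplus\ell^2$ with
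\[
 C^{-1}\rho\big(d(x,y)/C\big)-C\leq\norm{\Phi(x)-\Phi(y)}\leq Cd(x,y),
\]
where $C$ depends only on $\delta$ and $\Delta$. Moreover, $\rho\in\cC_E(X)$.
\end{thm}

Put
\[
 \eps=\frac1{8NK},\qquad\eps'=\frac{\eps}{16N^2},\qquad d_0=\max\{4K^2,100\delta/\eps\}.
\]
When a pair $x,y$ is fixed, we write $d$, $\lambda$ and $D_i$ for $d(x,y)$, $\lambda(x,y)$ and $D_i(x,y)$.

\subsection{Embedding short tails}

If $j$ has an immediate predecessor in a chain, then by Lemma \ref{nest}(c) it has the same one in every chain containing it. Call this index $j^-$. Give $j$ the \emph{capacity} $b_j=\eps(h_j-h_{j^-})$, or $b_j=\eps h_j$ if it has no predecessor.

Think of each index as a bucket. Pour $w_j(x)$ units into bucket $j$, and let any overflow run into $j^-$. Formally, put $a_j(x)=0$ for $j\notin I_x$ and, working backwards along each chain, define
\[
 a_j(x)=w_j(x)+\sum_{k:\,k^-=j}\big(a_k(x)-b_k\big)_+,\qquad f_j(x)=\min\{a_j(x),b_j\}.
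\]
These formulas hold for all $j\in I$, and the vector $f(x)=(f_j(x))_j$ is supported in $I_x$. Carrying a surplus along a chain is reminiscent of the diaries of \cite{BDS07,Na24}. Here its purpose is to collect a definite proportion of a short tail in one coordinate.

\begin{lem}\label{fLip}
$\norm{f(x)-f(y)}_1\leq\norm{w(x)-w(y)}_1\leq Kd(x,y)$.
\end{lem}

\begin{proof}
Let $o_j=(a_j-b_j)_+$. Both $f_j$ and $o_j$ are non-decreasing functions of $a_j$, and their sum is $a_j$. So
\begin{align*}
 |f_j(x)-f_j(y)|+|o_j(x)-o_j(y)|&=|a_j(x)-a_j(y)|\\
 &\leq|w_j(x)-w_j(y)|+\sum_{k:\,k^-=j}|o_k(x)-o_k(y)|.
\end{align*}
Sum over $j$, cancel the overflow terms and use Lemma \ref{distance}(a).
\end{proof}

\begin{lem}\label{short}
Suppose that $d\geq d_0$ and $t(x,y),t(y,x)\leq\eps d$.
\begin{enumerate}
\item There is $k\in I_x\cap I_y$ with $d(\tau_kx,\tau_ky)\geq4\eps d$.
\item If also $\lambda\leq\eps d$, then for this $k$ and a constant $C_1=C_1(\delta,\Delta)$,
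\[
 \sum_{i\neq k}D_i\leq C_1\big(\lambda+\norm{f(x)-f(y)}_\infty+1\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma \ref{distance}(a), $\sum_{i\in I_x\cap I_y}D_i\geq d/K-K-2\eps d\geq d/(2K)$. At most $N$ terms are non-zero.

(b) The numbers $w_k(x)$ and $w_k(y)$ have sum at least $4\eps d$ and differ by at most $\eps d$. So by \eqref{compare}, all of $d_k(e,x)$, $d_k(e,y)$ and $d_k(x,y)$ are at least $\eps d\geq100\delta$. For $i\neq k$, (R4) says that one of $d_i(e,x)$, $d_i(e,y)$ and $d_i(x,y)$ is less than $\delta$. In each case \eqref{compare} gives $D_i\leq\lambda+34\delta$. Hence the common indices other than $k$ contribute at most $N(\lambda+34\delta)$. By symmetry it remains to bound $t(x,y)$.

Let $(u,u')$ be a gap of $\gamma_x$ belonging to $k$, so that $|u'|-|u|\geq\eps d-2\delta$. Each $i\in I_x$ has its root within $4\delta$ of $\Tr(\gamma_x)$. So it is either \emph{early}, meaning $h_i\leq|u|+4\delta$, or \emph{late}, meaning $h_i\geq|u'|-4\delta$.

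A late index has $h_i\geq h_k+40\delta$. It cannot lie in $I_y$, since Lemma \ref{proj} would then give $d_k(x,y)\leq30\delta$. An early index has $h_i\leq h_k+5\delta$. By Lemma \ref{past} with $Y=S(e_k)$, each colour has at most one index in $I_x\setminus I_y$ of height at most $h_k-40\delta$. By \eqref{spaced} it has at most two higher early indices. Every index in $I_x\setminus I_y$ has weight at most $\lambda$. So the total weight $t'$ of the late indices satisfies
\begin{equation}\label{late}
 t'\leq t(x,y)\leq t'+3N\lambda.
\end{equation}
Note that $t'\geq1$, because the index of $\{x\}$ is late. Lemma \ref{distance}(b) gives $|x|-|u'|\leq Kt'$.

Choose a chain of $x$ whose late indices have total weight at least $t'/N$, and let $j$ be its first late index. The predecessor of $j$, if there is one, is early. Since $t'\leq\eps d$,
\[
 b_j\geq\eps(|u'|-|u|-8\delta)\geq\eps(t'-10\delta).
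\]
The capacities of the indices after $j$ in this chain telescope, and their sum is at most $\eps(|x|-|u'|+8\delta)$. Therefore
\[
 a_j(x)\geq t'/N-\eps(Kt'+8\delta)\geq\eps(t'-10\delta).
\]
So $f_j(x)\geq\eps(t'-10\delta)$, whereas $f_j(y)=0$. Thus $t'\leq\eps^{-1}\norm{f(x)-f(y)}_\infty+10\delta$, and \eqref{late} completes the proof.
\end{proof}

\subsection{Embedding long tails}

A \emph{slot} is a pair $(i,l)$ with $i\in I$ and $l$ a positive integer. It has the colour, root and height of $i$. Let $\Omega$ be the set of slots, and let $\Omega_x=\{(i,l):l\leq w_i(x)\}$. A labelling $\xi\in\Sigma^\Omega$ determines maps $\sigma_c:X\to\Sigma^*$, one for each colour. The word $\sigma_c(x)$ is the concatenation of the blocks
\[
 \xi(i,1)\,\xi(i,2)\cdots\xi(i,w_i(x)),
\]
as $i$ runs through the $c$-chain of $x$ in order. By the description of common indices in Section \ref{coords}, every labelling satisfies
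\begin{equation}\label{sigmaLip}
 \sum_cd(\sigma_c(x),\sigma_c(y))\leq\norm{w(x)-w(y)}_1\leq Kd(x,y).
\end{equation}

\begin{lem}\label{long}
There are $M$ and $d_1\geq d_0$, depending only on $\delta$ and $\Delta$, with the following property. Let $|\Sigma|=M$, let $\phi:\Sigma^*\to E$ satisfy $\norm{\phi(u)-\phi(u')}\geq\rho(d(u,u'))$, and let $\Psi:X\to E$ be any map. Then for some labelling, the map $\Phi_0=\Psi+\sum_c\phi\circ\sigma_c$ satisfies
\begin{equation}\label{good}
 \norm{\Phi_0(x)-\Phi_0(y)}\geq\tfrac12\rho\big(\eps d/(2N)\big)
\end{equation}
for all pairs with $d\geq d_1$, $t(x,y)\geq\eps d$ and $\lambda\leq\eps'd$.
\end{lem}

\begin{proof}
We apply Lemma \ref{LLL}. The past of a slot $(i,l)$ consists of the slots of smaller height which lie in $\Omega_z$ for \emph{every} $z\in U_i$. It is finite because $e_i\in U_i$. Each ordered pair $Q=(x,y)$ as in the statement gives a constraint. We put $\Omega_Q=\Omega_x\cup\Omega_y$, and call a labelling of $\Omega_Q$ bad if \eqref{good} fails.

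\medskip\noindent\emph{The set $W_Q$.}
By Lemma \ref{distance}(c), at most $11Kd$ slots of $\Omega_Q$ have height at least $|x|-4d$. Since $d\geq40\delta$, averaging gives an integer $h\in(|x|-3d,|x|-2d]$ such that at most $440\delta K$ slots of $\Omega_Q$ have height in $[h-40\delta,h)$. Let $W_Q$ be the set of slots of $\Omega_Q$ of height at least $h$. Then $|W_Q|\leq11Kd$, and by \eqref{near} the roots of these slots lie within $6d$ of $x$.

Geodesics from $x$ to $y$ stay at height at least $|x|-d\geq h+40\delta$. So Lemma \ref{past} applies with $Y=\{x,y\}$, to the chains of both points. In particular,
\begin{equation}\label{old}
 \sum_{h_j<h}|w_j(x)-w_j(y)|\leq2N\lambda.
\end{equation}

\noindent\emph{Condition} (a).
Let $s=(i,l)\in W_Q$, and choose $z\in\{x,y\}\cap U_i$. Then $P(s)\subset\Omega_z\subset\Omega_Q$. The number of slots of $\Omega_Q\setminus P(s)$ of height less than $h-40\delta$ is
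\[
 \sum_{h_j<h-40\delta}\Big(\max\{w_j(x),w_j(y)\}-\min_{U_i}w_j\Big)
 \leq2N\lambda+\sum_{h_j<h-40\delta}\Big(w_j(z)-\min_{U_i}w_j\Big),
\]
by \eqref{old}. By Lemma \ref{past} with $Y=S(e_i)$, the last sum has at most $N$ non-zero terms. By Lemma \ref{proj} and \eqref{compare}, each is at most $61\delta$. So we may take
\[
 k_Q=\eps d/(8N)+61\delta N+440\delta K.
\]

\noindent\emph{Condition} (b).
Choose a colour $c$ in which the tail of $x$ has weight at least $\eps d/N$. By Lemma \ref{past}, at most one index of this tail has height less than $h$, and its weight is at most $\lambda\leq\eps d/(2N)$. Put $m=\lceil\eps d/(2N)\rceil$. The last $m$ letters of $\sigma_c(x)$ are then read from slots in $W_Q\setminus\Omega_y$. Once all other labels are fixed, we have
\[
 \Phi_0(x)-\Phi_0(y)=\phi(u_0u)-v,
\]
where $u_0\in\Sigma^*$ and $v\in E$ are fixed and $u\in\Sigma^m$ is free. If $u$ and $u'$ are both bad, then $\norm{\phi(u_0u)-\phi(u_0u')}<\rho(m)$. This forces $d(u_0u,u_0u')<m$, so $u$ and $u'$ share a prefix of length greater than $m/2$. Hence at most $M^{m/2}$ words $u$ are bad, and we may take $p_Q=M^{-\eps d/(4N)}$.

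\medskip\noindent\emph{Condition} (c).
Choose $d_1$, independently of $M$, so that $M^{k_Q}p_Q\leq M^{-\eps'd}$ whenever $d\geq d_1$. A given slot lies in $W_Q$ for at most $(\Delta+1)^{7d}$ pairs at distance $d$, because $x$ must be within $6d$ of its root. So the sum in (c) is at most
\[
 \sum_{d\geq1}\Big((\Delta+1)^7\,2^{11K}M^{-\eps'}\Big)^d,
\]
which is at most $\frac12$ for large $M$.
\end{proof}

\subsection{The proof of Theorem \ref{general}}

Take $M$ from Lemma \ref{long} and put $\kappa=\lceil\log_2M\rceil$. By binary coding we regard $\phi$ as a $\kappa$-Lipschitz map on $\Sigma^*$, with the same lower bound $\rho$. Translate each $\psi_i$ so that $\psi_i(e_i)=0$, and put
\[
 \Psi(x)=\sum_{i\in I}\psi_i(\tau_ix).
\]
Only indices in $I_x$ contribute. Let $\Phi_0$ be given by Lemma \ref{long}, and define
\[
 \Phi(x)=\big(\Phi_0(x),w(x),f(x)\big)\in E\oplus\ell^2(I)\oplus\ell^2(I),
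\]
where the direct sum carries the sum of the three norms. This map is Lipschitz by Lemmas \ref{distance}(a) and \ref{fLip} and by \eqref{sigmaLip}.

The existence of $\phi$ implies that $\rho(d)\leq d$ for integers $d$. So for the lower bound we may assume that $d\geq d_1$. If $\lambda>\eps'd$, then $\norm{\Phi(x)-\Phi(y)}\geq\eps'\rho(d)$. If $\lambda\leq\eps'd$ and one of $t(x,y)$, $t(y,x)$ is at least $\eps d$, then \eqref{good} applies.

In the remaining case both parts of Lemma \ref{short} apply. By \eqref{sigmaLip},
\begin{align*}
 \norm{\Phi_0(x)-\Phi_0(y)}
 &\geq\norm{\psi_k(\tau_kx)-\psi_k(\tau_ky)}-\sum_{i\neq k}D_i-\kappa\norm{w(x)-w(y)}_1\\
 &\geq\rho(4\eps d)-(\kappa+1)\sum_{i\neq k}D_i-\kappa\lambda.
\end{align*}
Both $\lambda$ and $\norm{f(x)-f(y)}_\infty$ are at most $\norm{\Phi(x)-\Phi(y)}$. So Lemma \ref{short}(b) gives $\rho(4\eps d)\leq C(\norm{\Phi(x)-\Phi(y)}+1)$, as required.

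It remains to see that $\rho\in\cC_E(X)$. This is trivial if $\rho$ is bounded. Otherwise choose an integer $r$ with $\rho(r)\geq1$. For every $m$, the images under $\phi$ of the binary words $u0^r$ with $|u|=m$ form a $1$-separated set of $2^m$ points in a ball of radius $m+r$. So $E$ is infinite-dimensional, and Lemma \ref{absorb} applies. \qed

\begin{cor}[cf.\ Theorem \ref{main}]\label{groups}
For every Banach space $E$ we have $\cC_E(G)\supset\cC_E(F_2)\cap\bigcap_j\cC_E(H_j)$, with equality if $G$ is non-elementary.
\end{cor}

\begin{proof}
The subgroups $H_j$ are undistorted \cite[Lemma 4.15]{DS05}, so we may give them the metric induced from $G$. Let $\rho$ lie in the intersection. Take maps of $F_2$ and of each $H_j$ which realise $\rho$, rescale them to be $1$-Lipschitz, and restrict the first to the binary tree of positive words. Let $\rho_0(r)$ be the infimum, over these finitely many maps, of the distance between the images of two points at distance at least $r$. Then $\rho_0$ is non-decreasing, and $\rho_0(r)\geq C^{-1}\rho(r/C)-C$ for some $C$. Transfer the maps to the cosets by left translation. Proposition \ref{atg} and Theorem \ref{general} give $\rho_0\in\cC_E(G)$, and hence $\rho\in\cC_E(G)$.

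If $G$ is non-elementary, it acts on a hyperbolic space with two independent loxodromic elements (see \cite{Osi16}). High powers of these generate a copy of $F_2$ whose orbit maps are quasi-isometric embeddings, so this copy is undistorted. Restricting maps to it and to the $H_j$ gives the reverse inclusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conseq}]
Tessera \cite{Te11} showed that every non-decreasing $\rho$ with $\sum_r\rho(r)^2/r^3<\infty$ lies in $\cC_{\ell^2}(F_2)$. By Lemma \ref{absorb} it lies in $\cC_E(F_2)$. So (a) follows from Corollary \ref{groups} and the fact that the $H_j$ are undistorted. For (b), apply (a) to $r^\alpha$ with $\alpha<1$, and to $\min\{\sqrt r,\rho_1(r),\dots,\rho_n(r)\}$ with each $\rho_j\in\cC_E(H_j)$ unbounded. Finally, $F_2$ has a bi-Lipschitz embedding into $E$ if and only if $E$ is not superreflexive \cite{Bo86,Ba07,Ost14}. So (c) follows from Theorem \ref{main} and Lemma \ref{absorb}.
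\end{proof}

\section{Products of binary trees}\label{binary}

When the colours go to different factors they cannot cancel, and the restriction on $\lambda$ in Lemma \ref{long} can be removed. Let $\hat\sigma_c(x)\in(\Sigma\times\{0,1\})^*$ be the word $\sigma_c(x)$ with the first letter of each block marked. These maps also satisfy \eqref{sigmaLip}.

\begin{lem}\label{marked}
For a suitable finite alphabet and labelling, every pair with $d$ sufficiently large and $t(x,y)\geq\eps d$ satisfies $\max_cd(\hat\sigma_c(x),\hat\sigma_c(y))\geq\lfloor\eps d/(2N)\rfloor$.
\end{lem}

\begin{proof}
Put $m=\lfloor\eps d/(2N)\rfloor$, and choose a colour $c$ in which the tail of $x$ has weight at least $2m$. Write $\hat\sigma_c(x)=u_0u$ and $\hat\sigma_c(y)=u_0'u'$, where $u$ and $u'$ come from the tails. If these words are at distance less than $m$, they agree in their first $|u_0|+m$ letters. The words $u_0$ and $u_0'$ contain the same number of marks, and a non-empty tail begins with a mark. It follows that $|u_0|=|u_0'|$, that $|u'|\geq m$, and that $u$ and $u'$ agree in their first $m$ letters.

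So it suffices, for each pair with $|u'|\geq m$, to prevent $u$ and $u'$ from having the same label at every position in $(32\delta,m]$. This event involves $2(m-32\delta)\leq d$ distinct slots. It has probability $M^{-(m-32\delta)}$, which is at most $M^{-\eps'd}$ for large $d$.

The roots of these slots lie within $6d$ of $x$. Indeed, by Lemma \ref{past} every index of either tail, except possibly the first, has height greater than $|x|-2d$, and then \eqref{near} applies. The first index $i$ of a tail is involved only if $D_i>32\delta$. In that case $d_i(x,y)\geq\delta$, and one of $\pi_ix,\pi_iy$ is within $15\delta$ of $e_i$. By (R3), geodesics from $x$ to $y$ pass within $16\delta$ of $e_i$.

Now apply Lemma \ref{LLL} with empty pasts, $k_Q=0$, and $W_Q=\Omega_Q$ the set of slots involved. Its condition (c) holds for large $M$, as in Lemma \ref{long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
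Let $X$ be a Cayley graph of $G$, with the pieces of Proposition \ref{atg}. For $i\in I_x$ put $g_i(x)=e_i^{-1}\tau_ix$. This is an element of the relevant $H_j$, or the identity if $A_i$ is a singleton. Trees of words over finite alphabets embed quasi-isometrically into the binary tree, and so into $F_2$. Thus Lemma \ref{marked} deals with all distant pairs for which $t(x,y)$ or $t(y,x)$ is at least $\eps d$. For any other distant pair, Lemma \ref{short}(a) gives an index $k$ with $d(g_k(x),g_k(y))\geq4\eps d$. It is the last common index of its colour, and $g_i(x)=g_i(y)$ for all earlier indices in that chain.

Let $s$ be a free generator of $F_2$. Define $\theta_c(x)\in H_1*\dots*H_n*F_2$ to be the product of the elements $g_i(x)s$ along the $c$-chain of $x$. As the $H_j$ are undistorted, $d(\theta_c(x),\theta_c(y))$ is at most a constant times $\sum_iD_i$, so $\theta_c$ is Lipschitz. If $c$ is the colour of $k$, then $g_k(x)^{-1}g_k(y)$ is a syllable in the normal form of $\theta_c(x)^{-1}\theta_c(y)$. So the maps $\hat\sigma_c$ and $\theta_c$ together form a quasi-isometric embedding.

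Now suppose that each $H_j$ embeds quasi-isometrically into a product of $q$ binary trees. For $r\leq q$, let $g_{i,r}(x)\in\{0,1\}^*$ be the $r$-th coordinate of the image of $g_i(x)$, taken to be empty for singletons. Let $\theta_{c,r}(x)\in\{0,1,\#\}^*$ be the concatenation of the words $g_{i,r}(x)\#$ along the $c$-chain of $x$. These maps are Lipschitz for the same reason as before. If $c$ is the colour of $k$, then
\[
 d(\theta_{c,r}(x),\theta_{c,r}(y))\geq d(g_{k,r}(x),g_{k,r}(y)).
\]
So the maps $\hat\sigma_c$ and $\theta_{c,r}$ embed $G$ quasi-isometrically into a product of $N(q+1)$ binary trees. The converse holds because the $H_j$ are undistorted.
\end{proof}

{\footnotesize
\begin{thebibliography}{BDS07}

\bibitem[AS]{AS} N.~Alon and J.~Spencer, \emph{The probabilistic method}, 3rd ed., Wiley, 2008.

\bibitem[Ba07]{Ba07} F.~Baudier, Metrical characterization of super-reflexivity and linear type of Banach spaces, \emph{Arch. Math.} 89 (2007).

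\bibitem[BBF15]{BBF15} M.~Bestvina, K.~Bromberg and K.~Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \emph{Publ. Math. IH\'ES} 122 (2015).

\bibitem[Bo86]{Bo86} J.~Bourgain, The metrical interpretation of superreflexivity in Banach spaces, \emph{Israel J. Math.} 56 (1986).

\bibitem[BDS07]{BDS07} S.~Buyalo, A.~Dranishnikov and V.~Schroeder, Embedding of hyperbolic groups into products of binary trees, \emph{Invent. Math.} 169 (2007).

\bibitem[DG07]{DG07} M.~Dadarlat and E.~Guentner, Uniform embeddability of relatively hyperbolic groups, \emph{J. Reine Angew. Math.} 612 (2007).

\bibitem[Dr11]{Dr11} D.~Dreesen, Hilbert space compression for free products and HNN-extensions, \emph{J. Funct. Anal.} 261 (2011).

\bibitem[DS05]{DS05} C.~Dru\c{t}u and M.~Sapir, Tree-graded spaces and asymptotic cones of groups, with an appendix by D.~Osin and M.~Sapir, \emph{Topology} 44 (2005).

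\bibitem[GM93]{GM93} W.~T.~Gowers and B.~Maurey, The unconditional basic sequence problem, \emph{J. Amer. Math. Soc.} 6 (1993).

\bibitem[GK04]{GK04} E.~Guentner and J.~Kaminker, Exactness and uniform embeddability of discrete groups, \emph{J. London Math. Soc.} 70 (2004).

\bibitem[Hr10]{Hr10} G.~C.~Hruska, Relative hyperbolicity and relative quasiconvexity for countable groups, \emph{Algebr. Geom. Topol.} 10 (2010).

\bibitem[Hu15]{Hu15} D.~Hume, Direct embeddings of relatively hyperbolic groups with optimal $\ell^p$ compression exponent, \emph{J. Reine Angew. Math.} 703 (2015); arXiv:1111.6013.

\bibitem[Hu17]{Hu17} D.~Hume, Embedding mapping class groups into a finite product of trees, \emph{Groups Geom. Dyn.} 11 (2017); arXiv:1207.2132.

\bibitem[KY06]{KY06} G.~Kasparov and G.~Yu, The coarse geometric Novikov conjecture and uniform convexity, \emph{Adv. Math.} 206 (2006).

\bibitem[KL07]{KL07} R.~Krauthgamer and J.~R.~Lee, The intrinsic dimensionality of graphs, \emph{Combinatorica} 27 (2007).

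\bibitem[LS05]{LS05} U.~Lang and T.~Schlichenmaier, Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions, \emph{Int. Math. Res. Not.} (2005).

\bibitem[MS13]{MS13} J.~M.~Mackay and A.~Sisto, Embedding relatively hyperbolic groups in products of trees, \emph{Algebr. Geom. Topol.} 13 (2013).

\bibitem[Na24]{Na24} P.~S.~Nairne, Embedding relatively hyperbolic groups into products of binary trees, arXiv:2412.16029.

\bibitem[Osi16]{Osi16} D.~Osin, Acylindrically hyperbolic groups, \emph{Trans. Amer. Math. Soc.} 368 (2016).

\bibitem[Ost12]{Ost12} M.~I.~Ostrovskii, Embeddability of locally finite metric spaces into Banach spaces is finitely determined, \emph{Proc. Amer. Math. Soc.} 140 (2012).

\bibitem[Ost14]{Ost14} M.~I.~Ostrovskii, Metric characterizations of superreflexivity in terms of word hyperbolic groups and finite graphs, \emph{Anal. Geom. Metr. Spaces} 2 (2014).

\bibitem[Pe11]{Pe11} W.~Pegden, Highly nonrepetitive sequences: winning strategies from the local lemma, \emph{Random Structures Algorithms} 38 (2011).

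\bibitem[Sc96]{Sc96} L.~J.~Schulman, Coding for interactive communication, \emph{IEEE Trans. Inform. Theory} 42 (1996).

\bibitem[Si12]{Si12} A.~Sisto, On metric relative hyperbolicity, arXiv:1210.8081.

\bibitem[Si13]{Si13} A.~Sisto, Projections and relative hyperbolicity, \emph{Enseign. Math.} 59 (2013); arXiv:1010.4552.

\bibitem[Te11]{Te11} R.~Tessera, Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces, \emph{Comment. Math. Helv.} 86 (2011).

\bibitem[Yu00]{Yu00} G.~Yu, The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space, \emph{Invent. Math.} 139 (2000).

\end{thebibliography}
}
\end{document}
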